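# Weighted Envy-Free Division Needs Quadratically Many Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many cuts are needed to divide a cake without envy among $n$ agents with unequal entitlements. With equal entitlements $n-1$ cuts suffice, and with unequal entitlements a linear number suffices for proportionality. We show that envy-freeness can require $n(n-1)$ cuts. This raises the best lower bound from $2n-2$ and determines the worst case to within a factor of two. The number $n(n-1)$ is the exact worst case for proportional divisions in which nobody envies a smaller claimant. We also show that if proportionality is kept and envy is tolerated up to a factor $\alpha$, the worst case is $\Theta(n+n^2/\alpha)$ cuts, uniformly in $\alpha\ge1$. The bound $n(n-1)$ extends to indivisible items on a line and to divisions that discard cake.

## 1 Introduction

One of the best-known results in fair division is that envy can be removed without fragmenting the resource. However $n$ agents value an interval, it can be cut at $n-1$ points so that each agent receives one piece and likes it at least as much as any other (Stromquist, 1980; Woodall, 1980; Su, 1999). The proofs first choose the pieces and then match them to agents. They work because all claims are equal, so any piece may go to anyone.

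Claims are often unequal. Partners invest different sums, and heirs inherit different shares. Fairness then compares value per unit of entitlement, and connected pieces are no longer enough. Segal-Halevi (2019) asked how many cuts unequal entitlements require. For proportionality the answer is linear: he showed that $2n-2$ cuts may be necessary, and Crew, Narayanan, and Spirkl (2020) showed that $3n-4$ suffice. For envy-freeness, to our knowledge, even the order of growth was unknown. The best lower bound was the same $2n-2$, while the best upper bound, obtained by making all agents agree on the value of every piece, was quadratic.

We show that the quadratic order is correct. An example explains where the extra cuts come from.

**Example.** Four partners share a machine for 360 days, or 8,640 hours. Each day has three eight-hour shifts. There are three major partners, and each values only the hours of her own shift. A minor partner values all hours equally and has entitlement $3/8640$. The major partners hold the remaining entitlement in equal parts.

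Suppose each major partner receives a few long stretches of the year. She then gets about a third of her total value, which is about one unit of value per unit of entitlement. One hour of her shift is worth $1/2880$ to her, and this number equals the minor partner's entitlement. She therefore envies him as soon as he holds noticeably more than one hour of her shift. Since he needs three hours, he must appear in all three shifts. A stretch that short meets at most two shifts, so he needs two stretches.

With $m$ major partners and $m$ shifts, a minor partner needs about $m/2$ stretches, and $m$ minor partners force on the order of $m^2$ cuts. The major partners could instead be satisfied by collecting their own shifts day by day, but over a long horizon this takes even more cuts.

Our first result, Theorem 1, places the worst-case number of cuts between $n(n-1)$ and $2(n-1)^2$. The lower bound repeats the logic of the example at $n-1$ nested scales, so that every pair of agents is responsible for two cuts of its own. We do not determine the exact value between these bounds. Theorem 2 does give an exact value for the constraints that drive the example: proportionality together with no envy toward smaller claimants costs precisely $n(n-1)$ cuts.

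We then ask how much is saved by tolerating envy. Theorem 3 shows that a proportional division with envy ratio at most $\alpha$ needs $\Theta(n+n^2/\alpha)$ cuts. Thus every constant tolerance still requires quadratically many cuts. This is so even with only two entitlement levels whose ratio is polynomial in $n$.

**Related literature.** The closest papers are Segal-Halevi (2019) and Crew, Narayanan, and Spirkl (2020). Their lower-bound instances surround what a small claimant wants with cake that one large claimant cannot give up, which forces two cuts per small claimant. We use the same device to force cuts in pairs. What is new is that a single agent is forced into many such places, one for each larger claimant. Our upper bound in Theorem 3 adapts the recursion of Crew, Narayanan, and Spirkl, in which one agent may take part in both halves of the cake.

The upper bounds also draw on consensus division, where several measures must be split in the same ratio (Hobby and Rice, 1965; Stromquist and Woodall, 1985; Alon, 1987; Simmons and Su, 2003; Goldberg and Li, 2022). Lower bounds for consensus division do not carry over to envy-freeness. With equal entitlements, for instance, consensus can take $n(n-1)$ cuts while envy-freeness takes $n-1$.

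Barman, Ebadian, Latifian, and Shah (2024) count cuts when equally entitled agents must receive envy-free pieces of equal market value. Kawase, Roy, and Sanpui (2026) show that a subquadratic number suffices when market value is length. A separate literature counts the queries needed to find a division (e.g., Procaccia, 2009; Cseh and Fleiner, 2020). Our lower bounds concern existence and apply even when all valuations are known.

## 2 The Model

The cake is $C=[0,1]$, and $|Y|$ denotes the length of $Y\subseteq C$. An *instance* has $n\ge2$ agents. Agent $i$ has a nonatomic Borel probability measure $\mu_i$ on $C$ and an entitlement $w_i>0$, with $\sum_i w_i=1$.

A *division with $k$ cuts* splits $C$ at $k$ points into $k+1$ intervals and assigns each interval to an agent. The *piece* $X_i$ is the union of the intervals assigned to $i$. The ownership of endpoints is immaterial. Agent $i$ *envies* agent $j$ if $\mu_i(X_j)/w_j>\mu_i(X_i)/w_i$.

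**Definition 1.** A division is

- *proportional* if $\mu_i(X_i)\ge w_i$ for all $i$;
- *envy-free* if no agent envies another;
- *downward envy-free* if no agent $i$ envies an agent $j$ with $w_j<w_i$;
- *$\alpha$-envy-free*, for $\alpha\ge1$, if $\mu_i(X_j)/w_j\le\alpha\,\mu_i(X_i)/w_i$ for all $i,j$.

Multiplying agent $i$'s no-envy inequalities by $w_j$ and summing over $j$ gives the following.

**Observation 1.** *Every envy-free division is proportional.*

Let $c(n)$ be the least $k$ such that every instance with $n$ agents has an envy-free division with at most $k$ cuts.

## 3 Worst-Case Analysis

We use one classical result. Stromquist and Woodall (1985) proved that for any $d\ge2$ nonatomic probability measures on a circle and any $\theta\in[0,1]$, some union of at most $d-1$ arcs has measure exactly $\theta$ under each of them. It is folklore that applying this theorem $n-1$ times yields a division on which all agents agree. This is the upper bound in our first theorem.

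**Theorem 1.** *For every $n\ge2$,*
$$n(n-1)\le c(n)\le 2(n-1)^2 .$$
*In particular, $c(n)=\Theta(n^2)$.*

By Observation 1, the lower bound follows from part (b) of the next result.

**Theorem 2.** *Let $n\ge2$.*

*(a) Every instance has a proportional and downward envy-free division with at most $n(n-1)$ cuts.*

*(b) There is an instance with piecewise-constant densities in which every proportional and downward envy-free division has at least $n(n-1)$ cuts.*

For part (a), we serve the agents from the smallest entitlement to the largest. The piece of the $j$-th largest claimant need only be agreed on by her and the $j-1$ agents above her, which takes $2(j-1)$ cuts.

Part (b) says that none of these cuts can be saved. The example does not show this, because there one cut may serve two shifts or two minor partners. To rule out such sharing, we introduce the agents one at a time, each with a far smaller entitlement than the last. When agent $j$ arrives, almost all of the cake is a *free zone* on which the earlier agents have density one. We scatter many small *traps* evenly through this zone, of one type for each earlier agent $a$. A trap is a *core* between two *guards*. Table 1 gives the densities, where $\varepsilon_j$ is small.

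| | guard | core of type $a$ | guard | rest of the free zone |
|---|---|---|---|---|
| agent $a$ | $1$ | $j-1$ | $1$ | $1$ |
| other earlier agents | $1$ | $0$ | $1$ | $1$ |
| agent $j$ | $1$ | $1+\varepsilon_j$ | $1$ | $1$ |

*Table 1. Unnormalized densities when agent $j$ is introduced.*

Three features force the cuts. First, the traps are so fine that an earlier agent with few intervals gains almost nothing from them, although she notices them in the much smaller piece of agent $j$. Second, agent $j$ needs the cores to reach her proportional share, and envy limits how much she can take of each type. She must therefore enter cores of all $j-1$ types. Third, each guard is too long for her to own, so each trap she enters contains two cuts. Later traps are placed outside the earlier ones, and hence no cut is counted twice.

## 4 When Do Fewer Cuts Suffice?

Proportionality costs a linear number of cuts and envy-freeness a quadratic number. This section describes the range between them.

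### 4.1 Tolerating Envy

Let $c(n,\alpha)$ be the least $k$ such that every instance with $n$ agents has a proportional and $\alpha$-envy-free division with at most $k$ cuts. By Observation 1, $c(n,1)=c(n)$.

**Theorem 3.** *For all $n\ge2$ and $\alpha\ge1$,*
$$\max\Big\{n-1,\ \frac{n^2-1}{16\alpha}\Big\}\le c(n,\alpha)\le\Big(\frac{6n}{\alpha}+7\Big)(n-1).$$

Hence $c(n,\alpha)=\Theta(n+n^2/\alpha)$ with absolute constants. A linear number of cuts can be guaranteed if and only if the tolerated envy ratio grows at least linearly in $n$. The two bounds come from the two propositions below.

### 4.2 Two Levels of Entitlement

The instance behind Theorem 2 has $n$ widely separated entitlements. Quadratic growth does not depend on this feature.

**Proposition 1.** *For every $n\ge2$ there is an instance with two entitlement levels, in the ratio $2n^4:1$, such that for all $\alpha\in[1,n]$:*

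*(a) every proportional and $\alpha$-envy-free division has at least $(n^2-1)/(16\alpha)$ cuts;*

*(b) every $\alpha$-envy-free division has at least $(n^2-1)/(16\alpha^2)$ cuts.*

The instance is the introductory example with $\lfloor n/2\rfloor$ shifts. By part (b), a constant envy ratio needs quadratically many cuts even if proportionality is dropped.

### 4.3 Proportional Division with Observers

An *observer* is a finite nonatomic measure that receives no cake but must be split exactly according to the entitlements.

**Proposition 2.** *For any instance and any observers $\rho_1,\dots,\rho_q$, there is a proportional division with at most $(3q+4)(n-1)$ cuts such that $\rho_g(X_i)=w_i\,\rho_g(C)$ for all $g$ and $i$.*

To bound envy, we form groups of at most $\alpha$ agents and let the sum of each group's measures be an observer. No member then values any piece $X_j$ above $\alpha w_j$, and only $O(1+n/\alpha)$ observers are needed.

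## 5 Applications

### 5.1 Indivisible Items on a Line

Suppose the resource is a row of indivisible items, such as time slots, and agent $i$ has a nonnegative additive utility $u_i$. An allocation $(A_1,\dots,A_n)$ of all items is *weighted envy-free up to one item* if, for all $i,j$ with $A_j\ne\varnothing$, some $g\in A_j$ satisfies $u_i(A_i)/w_i\ge u_i(A_j\setminus\{g\})/w_j$ (Chakraborty, Igarashi, Suksompong, and Zick, 2021). With equal entitlements there is always such an allocation with connected bundles (Igarashi, 2023).

**Proposition 3.** *For every $n\ge2$ there are entitlements, a row of items, and additive utilities such that, in every allocation that is weighted envy-free up to one item, at least $n(n-1)$ pairs of adjacent items have different owners.*

### 5.2 Discarding Part of the Cake

Now allow some intervals to remain unassigned. Discarding everything removes all envy, so we continue to require proportionality with respect to the whole cake. Under this requirement, disposal does not reduce the lower bound.

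**Proposition 4.** *Theorem 2(b) remains true when intervals may be left unassigned.*

## 6 Conclusion

Unequal entitlements raise the number of cuts needed for proportionality by only a constant factor. They raise the number needed for envy-freeness from $n-1$ to order $n^2$. The reason is that a large claimant judges a small piece at a resolution that she cannot exploit in her own piece.

One question remains open. By Theorem 2, any lower bound above $n(n-1)$ must use envy toward agents with equal or larger entitlements. We do not know whether such envy ever costs additional cuts, that is, whether $c(n)=n(n-1)$. The first undecided case is $6\le c(3)\le8$.

## Appendix A: Omitted Proofs

### A.1 Proofs for Section 3

#### A.1.1 Upper bounds

Let $R\subseteq C$ be a finite union of intervals with $|R|>0$. Placing its intervals end to end and rescaling turns $R$ into a new cake. A cut of the new cake corresponds either to one interior point of $R$ or to endpoints of $R$ that are already present. Thus $k$ cuts of the new cake add at most $k$ cuts to $C$.

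**Lemma 1.** *Let $\rho_1,\dots,\rho_d$, with $d\ge2$, be finite nonatomic measures and let $\theta\in[0,1]$. With at most $2(d-1)$ additional cuts one can separate a set $Y\subseteq R$ such that $\rho_i(Y)=\theta\rho_i(R)$ for all $i$.*

*Proof.* Replace each measure that vanishes on $R$ by length, and normalize all measures on $R$. Join the two ends of the new cake and apply the Stromquist–Woodall theorem. The resulting arcs have at most $2(d-1)$ endpoints. ∎

*Proof of Theorem 2(a) and of the upper bound in Theorem 1.* Number the agents so that $w_1\ge\dots\ge w_n$. Put $W_j=w_1+\dots+w_j$ and $R_n=C$. For $j=n,\dots,2$, suppose that $\mu_a(R_j)=W_j$ for all $a\le j$. Apply Lemma 1 to $R_j$, the measures $\mu_1,\dots,\mu_j$, and $\theta=w_j/W_j$. Call the resulting set $X_j$ and put $R_{j-1}=R_j\setminus X_j$. Then $\mu_a(R_{j-1})=W_{j-1}$ for $a\le j$, so the procedure continues. Finally, put $X_1=R_1$.

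We obtain $\mu_a(X_j)=w_j$ whenever $a\le j$. The division is therefore proportional and downward envy-free, and it has at most $\sum_{j=2}^n2(j-1)=n(n-1)$ cuts.

If all $n$ measures are used at every step, then $\mu_a(X_j)=w_j$ for all $a$ and $j$. This division is envy-free and has at most $2(n-1)^2$ cuts. ∎

#### A.1.2 The instance for Theorem 2(b)

We construct finite measures $\nu_i$ and set $\mu_i=\nu_i/\nu_i(C)$. Envy can then be checked with $\nu_i$ in place of $\mu_i$, and proportionality reads $\nu_i(X_i)\ge w_i\nu_i(C)$. Define
$$\varepsilon_n=\frac1{20n},\qquad \varepsilon_{j-1}=\varepsilon_j^3\quad(j=n,\dots,2).$$

The construction has $n$ stages. After stage $j$ we have measures $\nu^j_1,\dots,\nu^j_j$ with piecewise-constant densities. We also have finitely many disjoint *free intervals* of equal length, on which all these densities equal one. Their union is $F_j$. At stage 1, $\nu_1^1$ is length and the only free interval is $C$.

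Stage $j\ge2$ has four steps.

1. Divide each free interval of $F_{j-1}$ into *level-$j$ blocks* of a common length $L_j$. Take enough blocks that
$$L_2\le\frac{\varepsilon_1}{n},\qquad L_j\le\frac{\varepsilon_1w_{j-1}}{2n^2}\quad(j\ge3).\tag{1}$$

2. Put $s_j=\varepsilon_jL_j/(j-1)$ and $w_j=s_j/2$.

3. At the left end of each block place $j-1$ consecutive *level-$j$ traps*, of types $1,\dots,j-1$. Each consists of a left guard, a core, and a right guard, all of length $s_j$. The rest of the block, which has length $(1-3\varepsilon_j)L_j$, is a free interval of $F_j$.

4. For $a<j$, obtain $\nu_a^j$ from $\nu_a^{j-1}$ by changing the density to $j-1$ on the level-$j$ cores of type $a$ and to $0$ on the other level-$j$ cores. Give $\nu_j^j$ density $1+\varepsilon_j$ on the level-$j$ cores, $1$ on the rest of $F_{j-1}$, and $0$ outside $F_{j-1}$.

Finally, put $\nu_i=\nu_i^n$ and $w_1=1-\sum_{j\ge2}w_j$. Since $w_j\le L_j$ for $j\ge2$, condition (1) gives
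$$w_1\ge1-\varepsilon_1,\qquad w_1>w_2>\dots>w_n>0.$$
Level-$j$ traps lie in $F_{j-1}\setminus F_j$, up to endpoints. Hence distinct traps, of the same or different levels, have disjoint interiors.

**Claim 1.** *(i) $\nu_1(C)=1$, and $\nu_j(C)\ge1+\varepsilon_j^2-8\varepsilon_{j-1}$ for $j\ge2$.*

*(ii) If $j\ge2$, $a\le j$, and $Y$ is a union of at most $n^2$ intervals, then $|\nu_a(Y)-\nu_a^j(Y)|\le\varepsilon_1w_j$.*

*Proof.* For $i>a$, the cores of a level-$i$ block are together worth $(i-1)s_i$ to agent $a$, both before and after stage $i$. So stage $i$ changes her density only inside level-$i$ blocks and preserves her value for each of them.

(i) It follows that $\nu_1(C)=1$ and $\nu_j(C)=\nu^j_j(C)$. The level-$j$ cores have total length $\varepsilon_j|F_{j-1}|$, so $\nu_j(C)=(1+\varepsilon_j^2)|F_{j-1}|$. Moreover,
$$|F_{j-1}|\ge1-3\sum_{i=2}^{j-1}\varepsilon_i\ge1-4\varepsilon_{j-1}.$$
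Since $1+\varepsilon_j^2\le2$, the bound follows.

(ii) For $j=n$ the two measures coincide. For $j<n$, every block of a level above $j$ lies inside a level-$(j+1)$ block. Therefore $\nu_a$ and $\nu_a^j$ agree outside the level-$(j+1)$ blocks, and both give mass $L_{j+1}$ to each such block. Their distribution functions thus differ by at most $L_{j+1}$. Their values on $Y$ differ by at most $2n^2L_{j+1}$, which is at most $\varepsilon_1w_j$ by (1). ∎

#### A.1.3 Proof of Theorem 2(b)

Suppose that some proportional and downward envy-free division has fewer than $n(n-1)$ cuts. Each piece then consists of at most $n^2$ intervals, so Claim 1(ii) applies to it.

Write $v_j=\nu_j(X_j)/w_j$. For $j\ge2$ and $a<j$, let $x_{aj}$ be the length of the part of $X_j$ in the level-$j$ cores of type $a$. Let $y_j$ be the length of the part of $X_j\cap F_{j-1}$ outside all level-$j$ cores. Then
$$\nu_a^j(X_j)\ge y_j+(j-1)x_{aj},\qquad \nu_j^j(X_j)=y_j+(1+\varepsilon_j)\sum_{a<j}x_{aj}.\tag{2}$$
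Put $\kappa_j=1+3\varepsilon_{j-1}$. We first show that nobody gets much more than her proportional share.

**Claim 2.** *For every $j$, $v_j\le1+2\varepsilon_j$. For every $j\ge2$,*
$$y_j+(j-1)x_{aj}\le\kappa_jw_j\quad\text{for all }a<j,\tag{3}$$
$$|X_j\cap F_{j-1}|=y_j+\sum_{a<j}x_{aj}\le\kappa_jw_j.\tag{4}$$

*Proof.* We use induction on $j$. First, $v_1\le1/w_1\le1+2\varepsilon_1$.

Let $j\ge2$ and $a<j$. Agent $a$ does not envy agent $j$, so
$$\nu_a(X_j)\le v_aw_j\le(1+2\varepsilon_{j-1})w_j.$$
Claim 1(ii) and $\varepsilon_1\le\varepsilon_{j-1}$ give $\nu_a^j(X_j)\le\kappa_jw_j$. With (2), this is (3). Averaging (3) over $a<j$ gives (4).

By (2) and (4), $\nu_j^j(X_j)\le(1+\varepsilon_j)\kappa_jw_j$. Using Claim 1(ii) again,
$$v_j\le(1+\varepsilon_j)(1+3\varepsilon_{j-1})+\varepsilon_1\le1+\varepsilon_j+7\varepsilon_j^3\le1+2\varepsilon_j.\qquad∎$$

**Claim 3.** *For all $a<j$, $x_{aj}>0$.*

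*Proof.* Suppose $x_{aj}=0$ for some $a<j$. By (3), $\kappa_jw_j-y_j\ge0$. Applying (3) to the other $j-2$ types gives
$$\sum_{b<j}x_{bj}\le\frac{j-2}{j-1}\,(\kappa_jw_j-y_j).$$
Since $\varepsilon_j\le1/n$, we have $(1+\varepsilon_j)(j-2)\le j-1$. Hence (2) gives $\nu^j_j(X_j)\le\kappa_jw_j$, and Claim 1(ii) gives $v_j\le1+4\varepsilon_{j-1}$.

On the other hand, proportionality and Claim 1(i) give $v_j\ge1+\varepsilon_j^2-8\varepsilon_{j-1}$. Therefore $\varepsilon_j^2\le12\varepsilon_{j-1}=12\varepsilon_j^3$, which contradicts $\varepsilon_j\le1/40$. ∎

We can now count the cuts. Fix $a<j$. By Claim 3, some level-$j$ trap $T_{aj}$ of type $a$ has a core that meets $X_j$ in positive length. Each guard of $T_{aj}$ lies in $F_{j-1}$ and has length $2w_j>\kappa_jw_j$. By (4), each guard therefore has a part of positive length outside $X_j$.

Consequently, the interior of $T_{aj}$ contains three points, none of them a cut, of which only the middle one lies in $X_j$. It thus contains at least two cuts. The $\binom n2$ traps $T_{aj}$ have disjoint interiors, so the division has at least $n(n-1)$ cuts, a contradiction. This proves Theorem 2(b) and completes the proof of Theorem 1. ∎

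### A.2 Proofs for Section 4

#### A.2.1 Proof of Proposition 1

Put $m=\lfloor n/2\rfloor$, $W=2n^4$, $D=mW+n-m$, and $P=n^3$. Agents $1,\dots,m$ are *major* and have entitlement $W/D$, which is at least $1/n$. The other agents are *minor* and have entitlement $1/D$.

Divide $C$ into $P$ equal periods, and each period into $m$ equal *slots* of types $1,\dots,m$. Let $S_a$ be the union of the slots of type $a$. Major agent $a$ has density $m$ on $S_a$ and $0$ elsewhere. Minor agents value length.

For each agent $i$, the function $x\mapsto\mu_i([0,x])-x$ has maximum and minimum that differ by at most $1/P$. So if $X_i$ consists of $k_i$ intervals, then
$$\big|\mu_i(X_i)-|X_i|\big|\le k_i/P.\tag{5}$$

Consider an $\alpha$-envy-free division. We may assume $\sum_ik_i\le n^2$, since otherwise both bounds hold. Let $\beta=\max_{a\le m}\mu_a(X_a)$. For a major agent $a$ and a minor agent $j$,
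$$m\,|X_j\cap S_a|=\mu_a(X_j)\le\frac{\alpha\beta}{W}<\frac1P,\tag{6}$$
where the last step uses $\alpha\le n$ and $\beta\le1$. A slot of type $a$ is worth $1/P$ to agent $a$, so $X_j$ contains no whole slot.

Let $t_j$ be the number of types $a$ with $|X_j\cap S_a|>0$. Summing (6) over these types gives
$$|X_j|\le t_j\,\frac{\alpha\beta}{mW}.\tag{7}$$
For each such type, some slot of that type has in its interior a cut bordering $X_j$. A cut borders at most two pieces. Hence the number of cuts is at least $\frac12\sum_jt_j$, where the sum runs over the minor agents.

(a) By proportionality and (5), $|X_i|\ge w_i-k_i/P$ for all $i$. Both the lengths and the entitlements sum to one, so a major agent $a$ has $|X_a|\le w_a+\sum_{i\ne a}k_i/P$. By (5) again,
$$\mu_a(X_a)\le w_a+n^2/P=w_a+1/n\le2w_a.$$
Thus $\beta\le2W/D$. Each minor agent has $|X_j|\ge1/D$, so (7) gives $t_j\ge m/(2\alpha)$. The number of cuts is at least $m(n-m)/(4\alpha)\ge(n^2-1)/(16\alpha)$.

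(b) By (7), each minor piece has length at most $\alpha/W$. Together the minor pieces have length at most $n^2/W\le1/2$. The longest major piece therefore has length $\lambda\ge1/(2m)\ge1/n$, and (5) gives $\beta\le\lambda+1/n\le2\lambda$.

A minor agent $j$ envies that piece by a factor of at most $\alpha$, so $|X_j|\ge\lambda/(\alpha W)$. Now (7) gives $t_j\ge m/(2\alpha^2)$, and the bound follows as in (a). ∎

#### A.2.2 Proof of Proposition 2

The main step halves the cake so that each half is shared by fewer agents.

**Lemma 2.** *Let $n\ge3$. There are a set $Y$, separated from $C\setminus Y$ by at most $q+2$ cuts, and numbers $a_i,b_i\ge0$ such that:*

1. *$a_i+b_i=w_i$ for all $i$, and $\sum_ia_i=\sum_ib_i=1/2$;*
2. *$\rho_g(Y)=\rho_g(C)/2$ for all $g$;*
3. *$\mu_i(Y)\ge1/2$ if $a_i>0$, and $\mu_i(C\setminus Y)\ge1/2$ if $b_i>0$;*
4. *at most one agent has $a_ib_i>0$, some $a_i$ is zero, and some $b_i$ is zero.*

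*Proof.* We use the standard encoding of two-part divisions by points of a sphere (e.g., Simmons and Su, 2003). Let $d=q+2$. For $z=(z_0,\dots,z_d)$ on the unit sphere $S^d$, divide $C$ into consecutive intervals $I_0,\dots,I_d$ of lengths $z_0^2,\dots,z_d^2$. Let $Y(z)$ be the union of the intervals $I_r$ with $z_r>0$. For a finite nonatomic measure $\rho$, the function
$$\Delta_\rho(z)=\sum_r\operatorname{sign}(z_r)\,\rho(I_r)=\rho(Y(z))-\rho(C\setminus Y(z))$$
is continuous and odd. By the Borsuk–Ulam theorem, any $d$ or fewer continuous odd real functions on $S^d$ have a common zero.

*Case 1: some entitlement exceeds $1/2$, say $w_1$.* Take $Y$ from a common zero of $\Delta_{\rho_1},\dots,\Delta_{\rho_q},\Delta_{\mu_1},\Delta_{\mu_2}$. Place each agent $i\ge3$ entirely on a side that she weakly prefers, setting $(a_i,b_i)=(w_i,0)$ for $Y$ and $(0,w_i)$ for its complement. Agent 2 is indifferent, so place her entirely on the side opposite to agent 3. Agent 1 is also indifferent. Set $a_1=\frac12-\sum_{i>1}a_i$ and $b_1=\frac12-\sum_{i>1}b_i$, both of which are positive. All four properties hold.

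*Case 2: every entitlement is at most $1/2$.* Write $w(S)=\sum_{i\in S}w_i$. For $t\in\mathbb R^n$ define the lower and upper weighted medians
$$M^-(t)=\min_{w(S)\ge1/2}\ \max_{i\in S}t_i,\qquad M^+(t)=\max_{w(S)\ge1/2}\ \min_{i\in S}t_i .$$
Both are continuous, and $M^+(-t)=-M^-(t)$, so $M^-+M^+$ is odd. Also $M^-\le M^+$. Otherwise, for a number $r$ strictly between them, both $\{i:t_i\le r\}$ and $\{i:t_i\ge r\}$ would have weight below $1/2$.

Let $t(z)=(\Delta_{\mu_i}(z))_i$. Take $Y$ from a common zero $z$ of $\Delta_{\rho_1},\dots,\Delta_{\rho_q}$ and $(M^-+M^+)(t(\cdot))$. At this point $M^-\le0\le M^+$. Hence both $\{i:t_i\le0\}$ and $\{i:t_i\ge0\}$ have weight at least $1/2$.

Order the agents by decreasing $t_i$ and lay segments of lengths $w_i$ along $[0,1]$ in this order. Let $a_i$ and $b_i$ be the lengths of agent $i$'s segment to the left and right of $1/2$. Properties 1 and 2 are immediate. If $t_i<0$, agents of total weight at least $1/2$ precede $i$, so $a_i=0$. Symmetrically, $t_i>0$ implies $b_i=0$. This gives property 3.

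At most one segment has $1/2$ in its interior. Since no entitlement exceeds $1/2$, the first agent has $b_i=0$ and the last has $a_i=0$. This gives property 4. ∎

*Proof of Proposition 2.* Define
$$h(1)=0,\qquad h(n)=(3q+4)(n-1)-(q+2)\quad(n\ge2).$$
We show by induction that $h(n)$ cuts suffice. A single agent takes everything. For $n=2$, apply Lemma 1 to $\mu_1,\mu_2,\rho_1,\dots,\rho_q$ with $\theta=w_1$. This uses at most $2q+2=h(2)$ cuts.

For $n\ge3$, apply Lemma 2. Treat $Y$ as a cake for the $n_1$ agents with $a_i>0$, who have entitlements $2a_i$ and measures $\mu_i/\mu_i(Y)$. Restrict the observers to $Y$. By induction, agent $i$ receives a part of $Y$ worth at least $2a_i\mu_i(Y)\ge a_i$ to her and exactly $a_i\rho_g(C)$ to observer $g$. Do the same on $C\setminus Y$ with the $n_2$ agents who have $b_i>0$. Since $a_i+b_i=w_i$, the combined division has the required values.

It has at most $q+2+h(n_1)+h(n_2)$ cuts. By Lemma 2, $1\le n_1,n_2\le n-1$ and $n_1+n_2\le n+1$. If $n_1,n_2\ge2$, the count equals
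$$(3q+4)(n_1+n_2-2)-(q+2)\le h(n).$$
If one of them is $1$, the count is at most $q+2+h(n-1)\le h(n)$. ∎

#### A.2.3 Proof of Theorem 3

In a proportional division every agent receives at least one interval, so $c(n,\alpha)\ge n-1$. For $\alpha\le n$, the other lower bound is Proposition 1(a). For $\alpha>n$, it is smaller than $n-1$.

For the upper bound, split the agents into $q=\lceil n/\lfloor\alpha\rfloor\rceil\le2n/\alpha+1$ groups of size at most $\alpha$. Let $\rho_g$ be the sum of the measures in group $g$. Proposition 2 gives a proportional division with at most $(6n/\alpha+7)(n-1)$ cuts. If agent $i$ belongs to group $g$, then for every $j$,
$$\frac{\mu_i(X_j)}{w_j}\le\frac{\rho_g(X_j)}{w_j}=\rho_g(C)\le\alpha\le\alpha\,\frac{\mu_i(X_i)}{w_i}.\qquad∎$$

### A.3 Proofs for Section 5

*Proof of Proposition 3.* Take the instance of Theorem 2(b). Split $C$ into $M$ equal intervals and treat each as an item whose utility to agent $i$ is its $\mu_i$-measure. The densities are bounded, so the largest utility of an item tends to zero as $M\to\infty$.

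Put $K=n(n-1)-1$. Suppose that for every $M$ some allocation is weighted envy-free up to one item and has at most $K$ changes of owner. Describe it by $K$ ordered points, possibly coinciding, and a list of $K+1$ owners. Along a subsequence the list is constant and the points converge. The values of all pieces then converge, so the limit is an envy-free division with at most $K$ cuts. This contradicts Observation 1 and Theorem 2(b). ∎

*Proof of Proposition 4.* The argument in Section A.1.3 uses only the bound on the number of intervals, the inequality $\nu_1(X_1)\le1$, proportionality, and downward envy-freeness. It never uses that the pieces cover $C$, so it applies unchanged. ∎
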